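# A short proof of Steffen's 5-flow theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steffen proved that a bridgeless cubic graph of oddness $\omega$ has a nowhere-zero 5-flow if, for some minimum 2-factor, every edge cut separating two of its odd cycles has at least $\frac52\omega-3$ edges. We prove this in three paragraphs, using an explicit orientation and one count across a cut. The only tool is Hoffman's circulation criterion, whose short proof is included. The same count gives a short proof of the theorem of Mazzuoccolo and Steffen on oddness 4.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. For a set $S$ of vertices, $\overline S$ is its complement, $\partial S$ is the set of edges between $S$ and $\overline S$, and $d(S)=|\partial S|$. In an oriented graph, $d^+(S)$ edges leave $S$ and $d^-(S)$ edges enter it.

A *flow* in an oriented graph assigns numbers to the edges so that inflow equals outflow at every vertex. A *nowhere-zero 5-flow* is an orientation together with a flow taking values in $\{1,2,3,4\}$. Tutte [9] conjectured that every bridgeless graph has one. Seymour [6] proved the corresponding statement for 6-flows, and Kochol [4] reduced the conjecture to cyclically 6-edge-connected cubic graphs. Here a graph is *cyclically $k$-edge-connected* if $d(S)\ge k$ whenever both $S$ and $\overline S$ contain a cycle.

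A cubic graph has even order, so each of its 2-factors has an even number of odd cycles. We prove the following.

**Theorem 1.** *Let $G$ be a cubic graph, and let $F$ be a 2-factor of $G$ with exactly $2t$ odd cycles. Suppose that $d(S)\ge 5t-3$ whenever both $S$ and $\overline S$ contain an odd cycle of $F$. Then $G$ has a nowhere-zero 5-flow.*

This gives the main theorem of Steffen [7] at full strength. In his notation, the *oddness* $\omega(G)$ of a bridgeless cubic graph is the least number of odd cycles in a 2-factor. For a 2-factor $F$ attaining this minimum, $m_G(F)$ is the least size of an edge cut separating two odd cycles of $F$. The maximum of $m_G(F)$ over all such $F$ is $m_G^*$, with $m_G^*=\infty$ if $\omega(G)=0$. His theorem states that $G$ has a nowhere-zero 5-flow if
$$m_G^*\ge \tfrac52\,\omega(G)-3 .$$
This is Theorem 1 for a 2-factor attaining $m_G^*$, with $2t=\omega(G)$. In particular, the conclusion holds if $G$ is cyclically $(\frac52\omega(G)-3)$-edge-connected.

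### Previous work

Jaeger [3] settled the case $\omega\le2$. Steffen's proof [7], the only proof of the general theorem that I know, quotes that case and then has three stages.

1. It constructs a nowhere-zero 4-flow on an auxiliary multigraph and derives a vertex partition from it, using Jaeger's theorem on balanced valuations [2].
2. It takes a smallest unbalanced set and bounds its cut in five cases modulo 5, three of which need an additional parity argument.
3. It excludes sets containing no odd cycle of $F$ by two counting lemmas about spanning trees of induced subgraphs.

For cyclically 6-edge-connected cubic graphs, Steffen [8] later treated the case where two perfect matchings share at most two edges. Mazzuoccolo and Steffen [5] extended this to oddness at most 4. Both papers also use balanced valuations.

### What is new

The contribution is the proof. We orient $G$ directly and show that every set $S$ satisfies
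$$d^+(S)\le 3d^-(S)+q,$$
where $q\le t$ counts certain paths from $S$ to $\overline S$. Hoffman's criterion can therefore fail only if $q>d^-(S)$. That one condition forces the cut both to be small and to separate two odd cycles.

The auxiliary graph, the 4-flow, the valuations, the minimal set, the case analysis and the spanning-tree lemmas all disappear. The case $\omega\le2$ needs no separate treatment.

Some ingredients are inherited. The subgraph $H$ below is the union of two colour classes in [7], and our count on $H$ is a directed form of an estimate made there. The pairing of odd cycles by the paths of $H$ appears in [5]. The use of cut conditions to obtain nowhere-zero flows goes back to Jaeger [2].

Section 2 contains the entire proof. Section 3 gives two by-products.

## 2. The proof

We use the following standard case of Hoffman's circulation theorem [1].

**Lemma 2.** *Let $\ell\le u$ be positive integers. If an oriented graph satisfies $\ell\, d^+(S)\le u\, d^-(S)$ for every vertex set $S$, then it has a flow with values in $\{\ell,\dots,u\}$.*

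*Proof.* For $f:E\to\{\ell,\dots,u\}$, let $x(v)$ be the inflow minus the outflow at $v$, so that $\sum_v x(v)=0$. Choose $f$ to minimise $\sum_v|x(v)|$. If $f$ is not a flow, then $x(r)>0$ for some vertex $r$.

Let $R$ be the set of vertices reachable from $r$ by paths that use edges with $f<u$ forwards and edges with $f>\ell$ backwards. No $v\in R$ has $x(v)<0$, since sending one unit along such a path from $r$ to $v$ would contradict minimality. So $S=\overline R$ satisfies $\sum_{v\in S}x(v)<0$. But $f=u$ on the edges entering $S$ and $f=\ell$ on the edges leaving it. Hence this sum equals $u\,d^-(S)-\ell\,d^+(S)\ge0$, a contradiction. ∎

**Proof of Theorem 1.** By Lemma 2, it suffices to orient $G$ so that $d^+(S)\le4d^-(S)$ for every $S$.

*The orientation.* Let $M$ be the perfect matching $E(G)\setminus E(F)$, and let $H$ be the union of $M$ and a maximum matching of $F$. One vertex on each odd cycle of $F$ has degree 1 in $H$, and all other vertices have degree 2. So $H$ consists of cycles and $t$ paths, and the $2t$ ends of these paths lie on distinct odd cycles of $F$. Choose a direction of travel along each component of $H$, and orient the edges of $M$ in that direction. Independently, orient each cycle of $F$ as a directed cycle.

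*The count.* Fix $S$. Suppose that $a$ edges of $M$ leave $S$ and $b$ enter it. Equally many edges of $F$ leave and enter $S$, say $p$ each way. Thus $d^+(S)=a+p$ and $d^-(S)=b+p$. Let $q\le t$ be the number of paths of $H$ that start in $S$ and end in $\overline S$. Travelling once along every component of $H$, we exit $S$ at least $a$ times and enter it at most $b+2p$ times. Exits outnumber entries by at most $q$. Hence $a\le b+2p+q$, and so
$$d^+(S)\;\le\; b+3p+q\;\le\; 3d^-(S)+q. \tag{1}$$
It remains to show that $q\le d^-(S)$.

*The contradiction.* Suppose that $q>d^-(S)$. A cycle of $F$ that meets both $S$ and $\overline S$ has an edge entering $S$, so there are fewer than $q$ such cycles. Our $q$ paths start in $S$, on $q$ distinct odd cycles of $F$. One of these cycles therefore lies entirely in $S$. Likewise, one of the $q$ odd cycles on which the paths end lies entirely in $\overline S$. But (1) gives
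$$d(S)\;\le\;4d^-(S)+q\;\le\;4(q-1)+q\;\le\;5t-4, \tag{2}$$
contrary to the hypothesis. ∎

## 3. Two by-products

The hypothesis on cuts was used only in the last line of the proof. So the following holds for any 2-factor $F$ of a cubic graph, and for any choice of directions in the construction.

> $(*)$ If $d^+(S)>4d^-(S)$, then both $S$ and $\overline S$ contain an odd cycle of $F$, and (2) holds.

### Oddness 4

For $t=2$, Theorem 1 requires cuts of size 7. Mazzuoccolo and Steffen showed that cyclic connectivity 6 suffices. We keep their idea of reversing one path and crossing two cuts, and use $(*)$ to shorten the rest.

**Theorem 3** ([5]). *Every cyclically 6-edge-connected cubic graph of oddness at most 4 has a nowhere-zero 5-flow.*

*Proof.* Let $G$ be a counterexample and $F$ a minimum 2-factor. By Theorem 1, $t=2$. Cyclic 6-edge-connectivity gives two facts.

- **(i)** Every odd cycle $C$ of $F$ has at least 7 vertices, since $|V(C)|\ge d(V(C))\ge6$.
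- **(ii)** If $d(U)\le5$, then $U$ or $\overline U$ has at most 3 vertices. Indeed, one of them induces a forest, and a nonempty set $X$ inducing a forest has $d(X)\ge|X|+2$.

Orient $G$ as in Section 2. By Lemma 2, some $S$ has $d^+(S)>4d^-(S)$. By $(*)$, both sides of the cut contain an odd cycle of $F$, so $d(S)\ge6=5t-4$. Thus equality holds throughout (2) and (1). In particular, $d(S)=6$ and $q=2$. Also, travel along $H$ enters $S$ exactly $b+2p$ times, so $\partial S\subseteq E(H)$.

Reverse the direction of travel on one of the two paths of $H$, and obtain a set $T$ in the same way for the new orientation. By (i), each of $S,\overline S,T,\overline T$ has at least 7 vertices. Put
$$U_1=S\cap T,\qquad U_2=S\cap\overline T,\qquad U_3=\overline S\cap\overline T,\qquad U_4=\overline S\cap T .$$
Since $q=2$ for both cuts, each $U_i$ contains exactly one of the four path ends, which are the vertices of odd degree in $H$. Moreover, $\partial U_i\subseteq\partial S\cup\partial T\subseteq E(H)$. Hence every $d(U_i)$ is odd.

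By submodularity of the cut function, both $d(U_1)+d(U_3)$ and $d(U_2)+d(U_4)$ are at most $d(S)+d(T)=12$. So there are $i\in\{1,3\}$ and $j\in\{2,4\}$ with $d(U_i),d(U_j)\le5$. The complements of $U_i$ and $U_j$ each contain one of $S,\overline S$, so (ii) gives $|U_i|,|U_j|\le3$. But $U_i\cup U_j$ is one of $S,\overline S,T,\overline T$, and so has at least 7 vertices. This is a contradiction. ∎

### Circular flows

The *circular flow number* of $G$ is the least $r$ such that some orientation of $G$ has a flow with values in $[1,r-1]$. Steffen [7] remarks, without proof, that it is less than 6 when $m_G^*\ge\frac32\omega(G)+1$. This also follows from (1).

**Proposition 4.** *If $5t-3$ is replaced by $3t+1$ in the hypothesis of Theorem 1, then $G$ has circular flow number less than 6.*

*Proof.* Orient $G$ as in Section 2, and suppose that $d(S)>0$ and $d^+(S)\ge5d^-(S)$. Then $d^+(S)>4d^-(S)$, so $(*)$ and the hypothesis give $d(S)\ge3t+1$. On the other hand, (1) gives $2d^-(S)\le q$, and hence
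$$d(S)\le4d^-(S)+q\le3q\le3t,$$
a contradiction.

Thus $d^+(S)<5d^-(S)$ for every nonempty cut. As there are finitely many cuts, Lemma 2 applies with some positive integers $\ell\le u<5\ell$. Divide the resulting flow by $\ell$. ∎
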